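# Scaling entropy of Poisson suspensions and of stationary infinitely divisible processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entropy dimension of an arbitrary Poisson suspension in terms of the underlying measure preserving map. More precisely, we extend scaling entropy to infinite measures, and prove that the scaling entropies of a map and of its suspension differ by at most a logarithmic factor. This factor cannot be improved. We also prove that every factor of a suspension is contained in a Poissonian factor with exactly the same scaling entropy. In particular, a stationary infinitely divisible process without a Gaussian component has the scaling entropy of the suspension of its Lévy measure. For conservative ergodic maps, the return sequence bounds the complexity of all nontrivial factors from below. As an application, we obtain pairwise disjoint stationary stable processes with scaling entropy $n^{1-\beta}\log n$, $0<\beta<1$.

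## 1. Introduction

Let $S$ be a measure preserving map of a probability space, and let $B$ be an event. Consider the random word
$$
(\mathbf 1_B,\ \mathbf 1_B\circ S,\ \ldots,\ \mathbf 1_B\circ S^{n-1}). \tag{1.1}
$$
Denote by $C_n(B,\varepsilon)$ the smallest size of a list of words such that, with probability at least $1-\varepsilon$, the word (1.1) differs from some word in the list in at most $\varepsilon n$ places. The growth of $\log C_n(B,\varepsilon)$, as $B$ and $\varepsilon$ vary, is an isomorphism invariant. It underlies the slow entropy of Katok and Thouvenot (1997), the measure-theoretic complexity of Ferenczi (1997) and the scaling entropy of Vershik (2010). Its exponent on the power scale is the entropy dimension of Ferenczi and Park (2007).

If the Kolmogorov–Sinai entropy is positive, the growth is linear. At the other extreme, an ergodic system has bounded scaling entropy exactly when it has discrete spectrum; see Ferenczi (1997). Between these extremes, computations have been carried out for particular classes of systems, such as unipotent flows, flows on surfaces and various combinatorial constructions. We refer the reader to Kanigowski, Katok and Wei (2020) and Vershik, Veprev and Zatitskii (2023).

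If $T$ preserves an infinite measure, one obtains a probability preserving map $T_*$, the Poisson suspension, by letting $T$ move the points of a Poisson random measure. Every stationary infinitely divisible process without a Gaussian component is a factor of such a system; see Maruyama (1970) and Roy (2007). The basic problem is to read off the invariants of $T_*$ from $T$.

For the Kolmogorov–Sinai entropy, this problem was studied by Janvresse, Meyerovitch, Roy and de la Rue (2010). They showed that the entropy of $T_*$ coincides with the Krengel and Parry entropies of $T$ when $T$ is quasi-finite. The agreement with the Krengel entropy fails in general; see Janvresse and de la Rue (2012). It is also known that the Pinsker factor of $T_*$ is again a Poisson suspension; see Janvresse et al. (2010) and Roy (2010).

Much less is known below the linear scale. Ryzhikov and Thouvenot (2023) use suspensions of special rank one maps to obtain completely positive sequence entropy, and deduce disjointness results. Hochman (2012) introduced a slow entropy for infinite measure preserving actions, in connection with smooth models. To our knowledge, neither the scaling entropy nor the entropy dimension of a general Poisson suspension has been related to its base.

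In this paper, we address this problem for all invertible measure preserving maps. An upper bound is easy: one describes each particle separately. The difficulty is that an observer of the suspension sees only counts, and need not know which visits to a set are made by the same particle. The counts could, therefore, be much cheaper to describe than the particles. We prove that the saving is at most logarithmic, and that this is best possible. The entropy dimension is thus computed exactly in all cases. We do not obtain a formula free of the logarithm for the scaling entropy of every suspension, though we compute it exactly for a family of examples.

We further show that the theorem on the Pinsker factor holds at every rate of growth. This transfers the results, with no additional loss, to infinitely divisible processes. Finally, the return sequence $(a_n)$ of a conservative map, which measures the length of memory of these processes, gives the lower bound $n/a_n$ for all their nontrivial factors.

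Section 2 contains the setup, and Section 3 defines the invariant. Section 4 presents the information-theoretic tool, which replaces a short description of a process by a small sample of its values. The theorems are stated in Section 5, together with two examples. Section 6 contains two lemmas on Poisson chaos, and the proofs are completed in Section 7.

## 2. The setup

Let $(E,\mathcal E,\mu)$ be a standard $\sigma$-finite measure space, and let $T$ be an invertible map preserving $\mu$. We do not assume ergodicity. We write $\mathcal E_0$ for the sets of finite measure, and ignore null sets throughout.

Let $N$ be a Poisson random measure with mean $\mu$, defined on its canonical space, whose $\sigma$-field is generated by the counts $N(A)$, $A\in\mathcal E_0$. *The Poisson suspension* is the map $T_*N=N\circ T^{-1}$, so that
$$
N(A)\circ T_*^k=N(T^{-k}A).
$$
A *factor* is an invariant sub-$\sigma$-field. It is *Poissonian* if it equals $\sigma(N(A):A\in\mathcal R)$ for a $T$-invariant ring $\mathcal R\subset\mathcal E_0$.

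Given $f:E\to\mathbb R$ with $\int\min(1,f^2)\,d\mu<\infty$, we define a stationary infinitely divisible process by
$$
X_0=\int_{|f|\le1}f\,d(N-\mu)+\int_{|f|>1}f\,dN,\qquad X_k=X_0\circ T_*^k,\quad k\in\mathbb Z. \tag{2.1}
$$
Up to an additive constant, every stationary infinitely divisible process without a Gaussian component has this form in law. One takes for $\mu$ its Lévy measure on $\mathbb R^{\mathbb Z}$, for $T$ the shift, and for $f$ the zeroth coordinate; see Maruyama (1970).

We will use the Wiener–Itô expansion, for which we refer to Chapters 12 and 18 of Last and Penrose (2018). Every $F\in L^2(P)$ can be written as
$$
F=EF+\sum_{r\ge1}I_r(F_r),\qquad \operatorname{Var}F=\sum_{r\ge1}r!\,\|F_r\|^2, \tag{2.2}
$$
with symmetric kernels $F_r\in L^2(\mu^r)$. Here $I_r$ is the multiple integral, and $I_1(\mathbf 1_A)=N(A)-\mu(A)$. We have $E[F\,I_r(g)]=r!\int F_r\,g\,d\mu^r$ for $g\in L^2(\mu^r)$, and
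$$
F_1(x)=E\bigl[F(N+\delta_x)-F(N)\bigr]. \tag{2.3}
$$
If $g$ is supported by $D^j$ and $w$ by $(D^c)^p$, then $I_j(g)$ and $I_p(w)$ depend only on the restrictions of $N$ to $D$ and $D^c$, respectively, and
$$
I_j(g)\,I_p(w)=I_{j+p}(g\otimes w). \tag{2.4}
$$
Finally, $I_r(\mathbf 1_{A_1\times\cdots\times A_r})$ is a polynomial in the counts of the intersections of the sets $A_i$.

## 3. The invariant

We give one definition for both finite and infinite measures. A *partial partition* $\xi$ is a finite or countable collection of disjoint sets in $\mathcal E_0$, called cells. Put
$$
\operatorname{Ent}(\xi)=\sum_{C\in\xi}\eta(\mu(C)),\qquad \eta(t)=t\bigl(1+\log^+(1/t)\bigr).
$$
Note that $\eta$ is nondecreasing. For $A\in\mathcal E_0$, let $K_n(T,A,\varepsilon)$ be the infimum of $\operatorname{Ent}(\xi)$ over the partial partitions for which there are unions of cells $B_0,\ldots,B_{n-1}$ with
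$$
\frac1n\sum_{k=0}^{n-1}\mu(T^{-k}A\,\triangle\,B_k)\le\varepsilon. \tag{3.1}
$$

A *growth class* is a nonempty set $\mathcal G$ of sequences $b_n\ge1$ that is closed under addition and contains, together with $(b_n)$, every sequence $b_n'\ge1$ with $b_n'=O(b_n)$. The *scaling entropy* $\mathcal S(T)$ is the smallest growth class containing all the sequences
$$
\bigl(1+K_n(T,A,\varepsilon)\bigr)_{n\ge1},\qquad A\in\mathcal E_0,\ \varepsilon>0.
$$
The *upper entropy dimension* is
$$
\overline D(T)=\sup_{b\in\mathcal S(T)}\ \limsup_{n\to\infty}\frac{\log b_n}{\log n},
$$
and the lower dimension $\underline D(T)$ is defined with $\liminf$. We denote by $\mathcal G^{\log}$ the growth class of the sequences that are $O(b_n(1+\log b_n))$ for some $b\in\mathcal G$. Passing from $\mathcal G$ to $\mathcal G^{\log}$ changes neither dimension.

For the rest of this section, $S$ is an invertible map preserving a probability measure. Let $R_n(B,\varepsilon)$ be the infimum of the Shannon entropy $H(Y)$ over the discrete random variables $Y$ for which (3.1) holds, for $S$ and $B$, with some $B_k\in\sigma(Y)$. A full partition has $\operatorname{Ent}=1+H$, and completing a partial partition adds at most $1$ to $\operatorname{Ent}$. Hence
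$$
R_n(B,\varepsilon)\le K_n(S,B,\varepsilon)\le R_n(B,\varepsilon)+1. \tag{3.2}
$$
The next lemma shows that our definitions agree with the usual ones for probability measures. Partitions into more than two sets give nothing new, since growth classes are closed under addition.

**Lemma 3.1.** *For $0<\varepsilon<1$,*
$$
R_n(B,2\varepsilon)\le\log C_n(B,\varepsilon)\le\frac2\varepsilon\bigl(1+R_n(B,\varepsilon^2/2)\bigr).
$$

*Proof.* For the first inequality, let $Y$ be the word of the list nearest to (1.1). For the second, take $Y$ admissible for $\varepsilon^2/2$ with $H(Y)\le \ell:=1+R_n(B,\varepsilon^2/2)$. By Markov's inequality, the word $(\mathbf 1_{B_k})$ has more than $\varepsilon n$ errors with probability at most $\varepsilon/2$. The values of $Y$ of probability less than $e^{-2\ell/\varepsilon}$ have total probability at most $\varepsilon/2$. There are at most $e^{2\ell/\varepsilon}$ other values. ∎

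Given a growth class $\mathcal G$, put
$$
\Pi_{\mathcal G}(S)=\bigl\{B:\ (1+K_n(S,B,\varepsilon))_{n\ge 1}\in\mathcal G\ \text{ for all }\varepsilon>0\bigr\}.
$$
If $\mathcal G$ consists of the sequences that are $o(n)$, this is the Pinsker $\sigma$-field. We call $F\in L^2(P)$ *$\mathcal G$-tame* if, for every $\varepsilon>0$, there are discrete random variables $Y_n$ with $(1+H(Y_n))\in\mathcal G$, and functions $g_{n,k}$, such that
$$
\frac1n\sum_{k=0}^{n-1}E\bigl|F\circ S^k-g_{n,k}(Y_n)\bigr|^2\le\varepsilon,\qquad n\ge1. \tag{3.3}
$$

**Lemma 3.2.** *The family $\Pi_{\mathcal G}(S)$ is a factor, and $L^2(\Pi_{\mathcal G}(S))$ is the space of $\mathcal G$-tame functions. A function measurable with respect to a factor $\mathcal A$ is tame for $S$ if and only if it is tame for $S|_{\mathcal A}$. In particular, $\mathcal S(S|_{\mathcal A})\subset\mathcal G$ if and only if $\mathcal A\subset\Pi_{\mathcal G}(S)$.*

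*Proof.* Since $H(Y,Y')\le H(Y)+H(Y')$, the tame functions form a linear space. It is closed in $L^2$, contains the constants, and is stable under complex conjugation, taking the modulus, and composition with $S^{\pm1}$. It is, therefore, the $L^2$ space of an invariant $\sigma$-field.

Let $B$ be an event and $p=P(B\mid Y)$. The best mean square error in predicting $\mathbf 1_B$ from $Y$ is $E\,p(1-p)$. The least value of $P(B\triangle B')$ over $B'\in\sigma(Y)$ is $E\min(p,1-p)$. These quantities are within a factor of $2$, so by (3.2) this $\sigma$-field is $\Pi_{\mathcal G}(S)$.

By Lemma 3.1, whether $B\in\Pi_{\mathcal G}(S)$ depends only on the law of the process $(\mathbf 1_B\circ S^k)$. This gives the remaining claims. ∎

The scaling entropy $\mathcal S(\mathbf X)$ of a stationary process is that of the factor it generates.

## 4. Some information theory

We write $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information, and $Z_J=(Z_j)_{j\in J}$. The standard facts used below can be found in Cover and Thomas (2006). The first lemma is a version of the pinning argument of Montanari (2008) and Raghavendra and Tan (2012).

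**Lemma 4.1.** *Let $Y,Z_0,\ldots,Z_{n-1}$ be discrete random variables with $H(Y)<\infty$, and let $s\ge1$ be an integer. There is a set $J\subset\{0,\ldots,n-1\}$ with $|J|<s$ such that*
$$
E\bigl|\operatorname{Cov}(u(Z_k),v(Y)\mid Z_J)\bigr|\le\sqrt{2H(Y)/s}
$$
*for all $k$ and all real functions $u,v$ bounded by $1$.*

*Proof.* Start with $J_0=\emptyset$. Obtain $J_{i+1}$ from $J_i$ by adding an index $k$ that maximizes $I(Y;Z_k\mid Z_{J_i})$. By the chain rule, the first $s$ maxima add up to $I(Y;Z_{J_s})\le H(Y)$. Hence, for some $i<s$, the set $J=J_i$ satisfies $I(Y;Z_k\mid Z_J)\le H(Y)/s$ for every $k$.

The conditional covariance is at most the $L^1$ distance between the conditional joint law of $(Z_k,Y)$ and the product of its marginals. Pinsker's and Jensen's inequalities complete the proof. ∎

It follows that a tame function can be predicted from a small sample of any variable that nearly determines it. That variable need not be tame.

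**Lemma 4.2.** *Let $F$ be a real $\mathcal G$-tame function with $|F|\le1$, and let $0<\delta\le1$. Let $Z$ be a discrete random variable with $\|F-E[F\mid Z]\|_2\le\delta$, and put $Z_k=Z\circ S^k$. There are sets $J_n\subset\{0,\ldots,n-1\}$ with $(1+|J_n|)\in\mathcal G$, and functions $g_{n,k}$ bounded by $1$, such that*
$$
\frac1n\sum_{k=0}^{n-1}E\bigl|F\circ S^k-g_{n,k}(Z_{J_n})\bigr|^2\le10\,\delta. \tag{4.1}
$$

*Proof.* Choose $Y_n$ as in (3.3) with $\varepsilon=\delta^2$, and call the approximating variables $V_k$. We may assume that they are real and bounded by $1$. Put $U_k=E[F\mid Z]\circ S^k$, a function of $Z_k$. Let $J=J_n$ be given by Lemma 4.1 with $s=\lceil(1+H(Y_n))/\delta^2\rceil$. Then
$$
E\operatorname{Var}(U_k\mid Z_J)=E\operatorname{Cov}(U_k,V_k\mid Z_J)+E\operatorname{Cov}(U_k,U_k-V_k\mid Z_J)\le\sqrt2\,\delta+\|U_k-V_k\|_2.
$$
The average of the right-hand side over $k$ is at most $4\delta$. With $g_{n,k}(Z_J)=E[U_k\mid Z_J]$, the left-hand side of (4.1) is at most $2\delta^2+8\delta$. ∎

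## 5. Scaling entropy associated with Poisson suspensions

The following is our main result.

**Theorem 5.1.** *For every invertible measure preserving map $T$,*
$$
\mathcal S(T_*)\subset\mathcal S(T)\subset\mathcal S(T_*)^{\log}. \tag{5.1}
$$
*In particular, $\overline D(T_*)=\overline D(T)$ and $\underline D(T_*)=\underline D(T)$. More precisely, let $A\in\mathcal E_0$ and let $\mathcal G$ be a growth class.*

(i) *If $(1+K_n(T,A,\varepsilon))\in\mathcal G$ for all $\varepsilon>0$, then $N(A)$ is $\mathcal G$-tame.*

(ii) *If $N(A)$ is $\mathcal G$-tame, then $(1+K_n(T,A,\varepsilon))\in\mathcal G^{\log}$ for all $\varepsilon>0$.*

The next theorem deals with factors, and involves no logarithmic loss.

**Theorem 5.2.** (i) *For every growth class $\mathcal G$, the family*
$$
\mathcal R_{\mathcal G}=\{A\in\mathcal E_0:\ N(A)\text{ is }\mathcal G\text{-tame}\}
$$
*is an invariant ring, and $\Pi_{\mathcal G}(T_*)=\sigma(N(A):A\in\mathcal R_{\mathcal G})$.*

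(ii) *Every factor of $T_*$ is contained in a Poissonian factor with the same scaling entropy.*

(iii) *Let $\mathbf X$ be given by (2.1). Then $\mathcal S(\mathbf X)$ is the smallest growth class $\mathcal G$ for which $N(\{f\in O\})$ is $\mathcal G$-tame for all Borel sets $O$ bounded away from $0$. If the functions $f\circ T^k$, $k\in\mathbb Z$, generate $\mathcal E$ and have a null set of common zeros, then $\mathcal S(\mathbf X)=\mathcal S(T_*)$.*

The last condition holds for the shift on the Lévy measure. Thus, a stationary infinitely divisible process without a Gaussian component has the same upper and lower entropy dimensions as that shift.

For the third theorem, we assume that there are sets $E_m\in\mathcal E_0$ increasing to $E$, constants $C_m$, and a positive sequence $(a_n)$, such that
$$
\sum_{k=0}^{n-1}\mu(E_m\cap T^{-k}E_m)\le C_m\,a_n,\qquad m,n\ge1. \tag{5.2}
$$
Recall that two probability preserving systems are disjoint if their only joining is the product measure.

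**Theorem 5.3.** *Assume (5.2).*

(i) *For every event $B$ with $0<P(B)<1$, there are $\varepsilon,c>0$ such that*
$$
1+K_n(T_*,B,\varepsilon)\ge c\,n/a_n,\qquad n\ge1.
$$

(ii) *The suspension $T_*$ is disjoint from every probability preserving system $S$ such that, for all $B$ and $\varepsilon$,*
$$
\liminf_{n\to\infty}\frac{a_n}{n}\bigl(1+K_n(S,B,\varepsilon)\bigr)=0.
$$

**Remark 5.4.** If $T$ is conservative and ergodic, and $0<\mu(A)<\infty$, then (5.2) holds with
$$
a_n=\sum_{k=0}^{n-1}\mu(A\cap T^{-k}A),\qquad E_m=\bigcup_{|i|\le m}T^{-i}A.
$$
Indeed, the sum in (5.2) is at most $(2m+1)^2(2a_n+4m\mu(A))$, and $a_n\ge\mu(A)$. For a Darling–Kac set with a regularly varying return sequence, $n/a_n$ has the order of the wandering rate $\mu(\bigcup_{k<n}T^{-k}A)$; see Proposition 3.8.7 in Aaronson (1997). The wandering rate is the expected number of particles that visit $A$ before time $n$.

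We now give two examples, which show that both inclusions in (5.1) are sharp. They are rank one maps, described by heights $1=h_0<h_1<\cdots$ and sets $P_m\subset\{0,\ldots,h_{m+1}-h_m\}$. Each $P_m$ contains $0$ and at least one other element, and its elements are at least $h_m$ apart.

Column $0$ is an interval $A$ of length $1$. To form column $m+1$, of height $h_{m+1}$, cut column $m$ into $|P_m|$ equal subcolumns, put their bases at the heights in $P_m$, and fill the remaining heights with new intervals. The map $T$ sends each level to the next one. It is conservative and ergodic. If $L_m$ is the base of column $m$, then
$$
A=\bigcup_{t\in D_m}T^tL_m,\qquad D_m=P_0+\cdots+P_{m-1},\qquad \mu(L_m)=1/|D_m|.
$$
In both examples $h_m/|D_m|\to\infty$, so that $\mu$ is infinite.

**Example 5.5.** Fix $0<\beta<1$ and an integer $q\ge2$ with $q^{1/\beta}\ge2q$. Let
$$
P_m=\{0,h_m,\ldots,(q-1)h_m\},\qquad h_{m+1}=\kappa_mh_m,
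$$
where $\kappa_m=\lfloor q^{1/\beta}\rfloor$ if $h_m\ge q^{m/\beta}$, and $\kappa_m=\lceil q^{1/\beta}\rceil$ otherwise. Then $h_m/q^{m/\beta}$ stays in $[1/2,2]$. Also $|D_m|=q^m$ and, since $\kappa_m\ge2q$, we have $\max D_m<h_m/2$. Let $\mathcal G_\beta$ be the growth class of the sequences that are $O(n^{1-\beta}\log(n+1))$. We claim that
$$
\mathcal S(T_*)=\mathcal S(T)=\mathcal G_\beta. \tag{5.3}
$$

For the upper bound, let $A'$ be a level of column $m_0$. Let $m\ge m_0$ be minimal with $h_m\ge n$, and let $\xi$ consist of the levels of column $m+r$. At most $q^m$ of these levels lie in $A'$ and have height less than $n$. Hence, for $k<n$, the set $T^{-k}A'$ is a union of cells up to measure $q^{-r}$. For fixed $r$,
$$
\operatorname{Ent}(\xi)=h_{m+r}\,q^{-m-r}\bigl(1+(m+r)\log q\bigr)=O\bigl(n^{1-\beta}\log(n+1)\bigr).
$$
The same $\xi$ serves for a finite union of levels, and such unions are dense in $\mathcal E_0$. Therefore $\mathcal S(T)\subset\mathcal G_\beta$.

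For the lower bound, put $\gamma_k=\mu(A\cap T^{-k}A)$. For $|k|\le h_m/2$ we have
$$
\gamma_k=q^{-m}\,\#\{(t,t')\in D_m^2:\ t'-t=k\}. \tag{5.4}
$$
In particular, $\sum_{k<n}\gamma_k=O(n^\beta)$. Since $\kappa_i\ge2q$, two elements of $D_m$ are added without carries. The equation $i_1+i_2=i_3+i_4$ has $(2q^3+q)/3$ solutions in $\{0,\ldots,q-1\}$. Thus
$$
q^{-2m}\sum_{t,t'\in D_m}\gamma_{t-t'}=\Bigl(\frac{2q^2+1}{3q^2}\Bigr)^m\le(3/4)^m. \tag{5.5}
$$

Let $U_k=\mathbf 1\{N(T^{-k}A)\ge1\}$, and let $Y$ be a discrete variable from which $U_0,\ldots,U_{n-1}$ can be guessed with at most $\varepsilon n$ errors in expectation. Let $N'$ be a conditionally independent copy of $N$ given $Y$, and define $U_k'$ from $N'$. Then
$$
\sum_{k<n}P(U_k\ne U_k')\le2\varepsilon n.
$$

Choose $m$ with $2h_m\le n<2h_{m+1}$, and write $d=q^m$. The variables
$$
\chi_t=\mathbf 1\{N(T^{-t}L_m)\ge1\},\qquad 0\le t<h_m,
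$$
are independent, and $1/(2d)\le P(\chi_t=1)\le1/d$. If $\chi_t=1$, then $U_k=1$ for all $k\in t+D_m\subset[0,n)$. Moreover,
$$
\sum_t\chi_t\,\mathbf 1\{k\in t+D_m\}\le N(T^{-k}A).
$$

Let $\Gamma_t$ be the event that $U_k'=1$ for at least $4d/5$ indices $k\in t+D_m$. We have $EU_k=1-e^{-1}<4/5-1/6$, and
$$
\operatorname{Cov}(U_k,U_l)=e^{-2}(e^{\gamma_{k-l}}-1)\le\gamma_{k-l}.
$$
By Chebyshev's inequality and (5.5), $P(\Gamma_t)\le36(3/4)^m$. On the other hand, by the Cauchy–Schwarz inequality,
$$
\sum_tP(\chi_t=1,\Gamma_t^c)\le\frac5d\sum_{k<n}E\bigl[N(T^{-k}A)\,\mathbf 1\{U_k\ne U_k'\}\bigr]\le\frac{10\,n\sqrt\varepsilon}{d}.
$$
If $\varepsilon$ is small enough, depending only on $q$ and $\beta$, it follows that $\sum_tP(\chi_t=1,\Gamma_t)\ge h_m/(4d)$.

The relative entropy of the Bernoulli law with parameter $x$ with respect to that with parameter $y$ is at least $x\log(1/y)-\log2$. Using the data processing inequality and the independence of the $\chi_t$, we obtain, for large $m$,
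$$
H(Y)\ge\sum_tI(\chi_t;\mathbf 1_{\Gamma_t})\ge\frac{h_m}{4d}\bigl(m\log(4/3)-\log36\bigr)-\frac{h_m}{d}\log2\ge c\,n^{1-\beta}\log n.
$$
Hence $N(A)$ can be $\mathcal G$-tame only if $\mathcal G\supset\mathcal G_\beta$. Together with (5.1), this proves (5.3).

Now fix $0<\alpha<2$, and let $M$ be a symmetric $\alpha$-stable random measure with control measure $\mu$. Consider the stationary stable process
$$
X_k^{(\beta)}=\int_E\mathbf 1_A\circ T^k\,dM.
$$
It has the form (2.1) for the map $T\times\mathrm{id}$ on $E\times\mathbb R$, with $f(x,y)=y\mathbf 1_A(x)$ and the measure $\mu\times\rho$, where $\rho(dy)=c_\alpha|y|^{-1-\alpha}dy$.

Let $O$ be bounded away from $0$, so that $\{f\in O\}=A\times O$. Multiplying the cells used above by $O$, we see from Theorem 5.1(i) that $N(A\times O)$ is $\mathcal G_\beta$-tame. If $\rho(O)=1$, the counts $N(T^{-k}A\times O)$ have the joint law of the counts considered in the lower bound. Theorem 5.2(iii) gives
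$$
\mathcal S(\mathbf X^{(\beta)})=\mathcal G_\beta.
$$
Condition (5.2) holds with $a_n=n^\beta$ for the sets $E_m\times\{|y|>1/m\}$. By Theorem 5.3, every nontrivial factor of $\mathbf X^{(\beta)}$ has upper and lower entropy dimension $1-\beta$. Further, the processes $\mathbf X^{(\beta)}$, $0<\beta<1$, are pairwise disjoint, though they have the same one-dimensional marginal law.

**Example 5.6.** Given any sequence $\omega_n\to\infty$, we construct $T$ such that
$$
K_n(T,A,1/20)\ge n\log n/\omega_n\quad\text{for infinitely many }n. \tag{5.6}
$$
Every sequence in $\mathcal S(T_*)$ is $O(n)$, because $R_n\le n\log2$. It follows that the logarithm in (5.1) cannot be replaced by any nondecreasing function of smaller order.

At stage $m$, write $h=h_m$ and $d=|D_m|$. Choose a large integer $r\ge22$, and put
$$
g=20hr^2,\qquad P_m=\{gj+4hj^2:\ 0\le j<r\},\qquad h_{m+1}=gr,\qquad n=10g.
$$
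The gaps in $P_m$ lie between $g$ and $2g$. The differences $p-p'$ of distinct elements of $P_m$ are at least $2h$ apart for distinct ordered pairs. Hence, if $|\tau|\ge h$, at most one pair satisfies $|p-p'-\tau|<h$, and so
$$
|D_{m+1}\cap(D_{m+1}+\tau)|\le d. \tag{5.7}
$$

Consider the levels $T^tL_{m+1}$ with $0\le t\le\max P_m-n$. There are at least $gr/2$ of them, each of measure $1/(dr)$, so their total measure is at least $n/(20d)$. On such a level, the set
$$
\Lambda(x)=\{0\le k<n:\ T^kx\in A\}
$$
equals $\Lambda_t=(D_{m+1}-t)\cap[0,n)$. It contains at least four full translates of $D_m$. Thus $|\Lambda_t|\ge4d$ and, by (5.7), $|\Lambda_t\triangle\Lambda_{t'}|\ge6d$ whenever $|t-t'|\ge h$.

Let $\xi$ and $(B_k)$ satisfy (3.1) with $\varepsilon=1/20$. The set $\hat\Lambda(x)=\{k:x\in B_k\}$ is constant on each cell and empty outside the cells. Call a point of one of the above levels good if $|\Lambda(x)\triangle\hat\Lambda(x)|<3d$. By Markov's inequality, the good points have measure at least $n/(20d)-n/(60d)=n/(30d)$.

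All good points belong to cells. The good points of one cell lie in at most $h$ levels, and so have measure at most $h/r$. Since $\eta$ is nondecreasing,
$$
\operatorname{Ent}(\xi)\ge\frac{n}{30d}\log\frac rh.
$$
Recall that $n=200hr^2$. If $r$ is so large that $\log(r/h)\ge\frac13\log n$ and $\omega_n\ge90d$, we obtain the inequality in (5.6).

## 6. Two results on Poisson chaos

Fix a growth class $\mathcal G$, and put
$$
V=\{\varphi\in L^2(\mu):\ I_1(\varphi)\text{ is }\mathcal G\text{-tame}\}.
$$
This is a closed subspace, invariant under $T$ and under complex conjugation. The first lemma shows that the kernels of a tame function are built from $V$. It uses the infinite divisibility of $N$, together with the fact that the samples in Lemma 4.2 can be chosen additive in $N$.

**Lemma 6.1.** *Let $F$ be bounded and $\mathcal G$-tame. For every $p\ge0$ and every symmetric $w\in L^2(\mu^p)$, the function*
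$$
\varphi(x)=\int F_{p+1}(x,y)\,w(y)\,\mu^p(dy)
$$
*belongs to $V$. (For $p=0$, $w$ is a constant.)*

*Proof.* We may assume that $F$ and $w$ are real and that $|F|\le1$. Attach independent uniform marks to the points of $N$. This gives a Poisson random measure $\hat N$ on $E\times[0,1)$, with multiple integrals $\hat I_r$. Let $\hat S$ be the suspension of $T\times\mathrm{id}$. Since $T_*$ is a factor of $\hat S$, Lemma 3.2 shows that it is enough to prove that $I_1(\varphi)$ is tame for $\hat S$. The kernels of $F$ with respect to $\hat N$ are the $F_r$, viewed as functions that do not depend on the marks.

Divide $[0,1)$ into $l\ge2$ intervals of length $t=1/l$. For such an interval $\Delta$, let $N_\Delta$ be the restriction of $\hat N$ to $E\times\Delta$, and put
$$
G=\hat I_p\bigl(w\,\mathbf 1_{\Delta^c}^{\otimes p}\bigr),\qquad \psi_\Delta=E[FG\mid N_\Delta].
$$
The variable $G$ depends only on the points with marks outside $\Delta$.

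We first show that $\psi_\Delta$ is tame. Given $\delta$, choose $Z=(N(A_1),\ldots,N(A_d))$ with $\|F-E[F\mid Z]\|_2\le\delta$. Let $J=J_n$ and $g_{n,k}$ be given by Lemma 4.2. Write $Z=Z'+Z''$, where $Z'$ counts the points with marks in $\Delta$. The pair $(Z_J'',G\circ\hat S^k)$ is independent of $N_\Delta$. Therefore
$$
\Psi_k=E\bigl[g_{n,k}(Z_J'+Z_J'')\,(G\circ\hat S^k)\bigm|N_\Delta\bigr]
$$
is a function of $Z_J'$, and $H(Z_J')\le|J|\,H(Z')$ with $H(Z')<\infty$. The $\sigma$-field generated by $N_\Delta$ is invariant, so the conditional Cauchy–Schwarz inequality gives
$$
E\bigl|\psi_\Delta\circ\hat S^k-\Psi_k\bigr|^2\le EG^2\cdot E\bigl|F\circ T_*^k-g_{n,k}(Z_J)\bigr|^2.
$$
The average over $k<n$ is at most $10\,\delta\,EG^2$. Since $\delta$ is arbitrary, $\psi_\Delta$ is tame.

Next, we compute the expansion of $\psi_\Delta$. For $j\ge1$, put $\varphi_j(x)=\int F_{j+p}(x,y)w(y)\,\mu^p(dy)$, $x\in E^j$, so that $\varphi_1=\varphi$. By (2.2), $\|\varphi_j\|^2\le\|w\|^2/(j+p)!$. If $g$ is square integrable and supported by $(E\times\Delta)^j$, then (2.4) gives
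$$
E\bigl[\psi_\Delta\hat I_j(g)\bigr]=E\bigl[F\,\hat I_{j+p}(g\otimes w\mathbf 1_{\Delta^c}^{\otimes p})\bigr]=(j+p)!\,(1-t)^p\int\varphi_j\,g\ d(\mu\times\mathrm{Leb})^j.
$$
Since $\psi_\Delta$ is a function of $N_\Delta$, we conclude that
$$
\psi_\Delta-E\psi_\Delta=(1-t)^p\sum_{j\ge1}\frac{(j+p)!}{j!}\,\hat I_j\bigl(\varphi_j\mathbf 1_\Delta^{\otimes j}\bigr).
$$
The $j$th term has variance at most $\|w\|^2\,t^j(j+p)!/j!$. As $t\le1/2$, the terms with $j\ge2$ have total variance at most $Ct^2$, where $C$ depends only on $p$ and $w$.

Now sum over the $l$ intervals. The terms with $j=1$ add up to $(p+1)!\,(1-t)^pI_1(\varphi)$. The remainders are centered and independent, so their sum has variance at most $Ct$. Thus
$$
\sum_\Delta(\psi_\Delta-E\psi_\Delta)\to(p+1)!\,I_1(\varphi)\quad\text{in }L^2\text{ as }l\to\infty.
$$
The tame functions form a closed space, and the lemma follows. ∎

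The second lemma passes from functions to sets. Exponential functions are used in a similar way in Roy (2009).

**Lemma 6.2.** *Let $\varphi:E\to\mathbb R^d$ satisfy $\int\min(1,|\varphi|^2)\,d\mu<\infty$. If $e^{i\langle\theta,\varphi\rangle}-1\in V$ for all $\theta\in\mathbb R^d$, then $\mathbf 1_{\{\varphi\in O\}}\in V$ for every Borel set $O$ bounded away from $0$.*

*Proof.* Let $\nu$ be the restriction of $\mu\circ\varphi^{-1}$ to $\mathbb R^d\setminus\{0\}$. It is enough to show that the functions $e^{i\langle\theta,y\rangle}-1$ span a dense subspace of $L^2(\nu)$.

Suppose that $v\in L^2(\nu)$ and $\int(e^{i\langle\theta,y\rangle}-1)v(y)\,\nu(dy)=0$ for all $\theta$. Subtracting the identities for $\theta+\vartheta$ and $\theta$, we see that the finite complex measure $(e^{i\langle\vartheta,y\rangle}-1)v(y)\,\nu(dy)$ has zero Fourier transform, and hence vanishes. For each $y\ne0$, there is a rational vector $\vartheta$ with $e^{i\langle\vartheta,y\rangle}\ne1$. Therefore $v=0$. ∎

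## 7. Proofs of the main theorems

*Proof of Theorem 5.1.* We start with (i). The geometric law maximizes the entropy among the laws on the nonnegative integers with a given mean. A Poisson variable with mean $t$ has, therefore, entropy at most
$$
\log(1+t)+t\log(1+1/t)\le2\eta(t).
$$
Let $\xi$ and $(B_k)$ satisfy (3.1), with $\operatorname{Ent}(\xi)\le1+K_n(T,A,\varepsilon)$. The cells have finite total measure, so $Y=(N(C))_{C\in\xi}$ is discrete, and $H(Y)\le2\operatorname{Ent}(\xi)$. The variable $I_1(\mathbf 1_{B_k})$ is a function of $Y$, and
$$
E\bigl|I_1(\mathbf 1_A)\circ T_*^k-I_1(\mathbf 1_{B_k})\bigr|^2=\mu(T^{-k}A\,\triangle\,B_k).
$$
Hence $N(A)$ is tame.

For (ii), write $\lambda=\mu(A)$. By Lemma 3.2, $F=\mathbf 1\{N(A)=0\}$ is tame. Apply Lemma 4.2 with $Z=N(A)$ and a small $\delta$. Put $J=J_n$ and $s=|J|$. Let $\xi$ have the cells
$$
C_W=\bigl\{x:\ \{j\in J:T^jx\in A\}=W\bigr\},\qquad\emptyset\ne W\subset J.
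$$

By (2.3), the first kernel of $F\circ T_*^k$ is $-e^{-\lambda}\mathbf 1_{T^{-k}A}$. Denote the first kernel of $g_{n,k}(Z_J)$ by $-e^{-\lambda}\varphi_k$. The effect on $Z_J$ of adding a point $x$ to $N$ depends only on the cell containing $x$, and there is no effect if $x$ lies in no cell. So $\varphi_k$ is constant on the cells and vanishes outside them. In particular, $B_k=\{\varphi_k>1/2\}$ is a union of cells. By (2.2),
$$
\mu(T^{-k}A\,\triangle\,B_k)\le4\int(\mathbf 1_{T^{-k}A}-\varphi_k)^2\,d\mu\le4e^{2\lambda}\,E\bigl|F\circ T_*^k-g_{n,k}(Z_J)\bigr|^2.
$$
Thus (3.1) holds as soon as $40e^{2\lambda}\delta\le\varepsilon$.

It remains to estimate $\operatorname{Ent}(\xi)$, and we may assume that $s\ge1$. Write $m_W=\mu(C_W)$, and note that $\sum_W|W|\,m_W=\lambda s$. For $0<z\le1$ and $m>0$,
$$
m\log^+(1/m)\le m\log(1/z)+m\log^+(z/m)\le m\log(1/z)+z.
$$
Taking $z=s^{-|W|}$ for the cell $C_W$, we obtain
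$$
\operatorname{Ent}(\xi)\le\lambda s+\lambda s\log s+(1+1/s)^s-1\le\lambda s(1+\log s)+2.
$$
Since $(1+|J_n|)\in\mathcal G$, this proves (ii).

By (i), all the counts $N(A)$ are $\mathcal S(T)$-tame. They generate the $\sigma$-field, so Lemma 3.2 gives the first inclusion in (5.1). The second inclusion is (ii) with $\mathcal G=\mathcal S(T_*)$. ∎

*Proof of Theorem 5.2.* Let $\varphi^{(1)},\ldots,\varphi^{(d)}\in V$ be real, and let $\varphi$ be the vector with these components. By Lemma 3.2, the bounded function
$$
F=\exp\Bigl\{i\sum_j\theta_jI_1(\varphi^{(j)})\Bigr\}
$$
is tame. By (2.3), its first kernel is $(EF)(e^{i\langle\theta,\varphi\rangle}-1)$. Here $EF\ne0$, since an infinitely divisible characteristic function has no zeros. Lemma 6.1 with $p=0$ and Lemma 6.2 show that
$$
\{\varphi\in O\}\in\mathcal R_{\mathcal G}\quad\text{for every Borel set }O\text{ bounded away from }0. \tag{7.1}
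$$
Taking $\varphi=(\mathbf 1_A,\mathbf 1_{A'})$, we see that $\mathcal R_{\mathcal G}$ is a ring, and it is clearly invariant. Taking $d=1$, we see that $V$ is the closed span of the indicators of the sets in $\mathcal R_{\mathcal G}$.

Now let $F$ be any bounded tame function, and let $Q$ be the orthogonal projection onto $V$. By Lemma 6.1, applying $Q$ in the first variable does not change $F_r$. By symmetry, the same is true in each variable, so $F_r\in V^{\otimes r}$. Thus $F_r$ is a limit of linear combinations of indicators of products of sets in $\mathcal R_{\mathcal G}$. Therefore each $I_r(F_r)$, and hence $F$, is measurable with respect to $\sigma(N(A):A\in\mathcal R_{\mathcal G})$. This proves that $\Pi_{\mathcal G}(T_*)$ is contained in this $\sigma$-field. The reverse inclusion follows from Lemma 3.2, and (i) is proved.

For (ii), let $\mathcal A$ be a factor and let $\mathcal G$ be its scaling entropy. The Poissonian factor $\Pi_{\mathcal G}(T_*)$ contains $\mathcal A$, and its scaling entropy is contained in $\mathcal G$. The two scaling entropies are, therefore, equal.

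For (iii), note that $X_0$ is measurable with respect to the counts $N(\{f\in O\})$. If these are $\mathcal G$-tame, then $\mathcal S(\mathbf X)\subset\mathcal G$ by Lemma 3.2. Conversely, take $\mathcal G=\mathcal S(\mathbf X)$. Then $e^{i\theta X_0}$ is tame, and its first kernel is a nonzero multiple of $e^{i\theta f}-1$. As above, (7.1) holds with $\varphi=f$. This proves the first claim.

Under the additional assumption, the sets $\{\max_{|k|\le m}|f\circ T^k|>1/m\}$ belong to $\mathcal R_{\mathcal G}$ and increase to $E$. The ring $\mathcal R_{\mathcal G}$ is closed under convergence of indicators in $L^2(\mu)$, and contains all the sets $\{f\circ T^k\in O\}$. Hence it equals $\mathcal E_0$, and $\mathcal S(T_*)=\mathcal S(\mathbf X)$. ∎

*Proof of Theorem 5.3.* Fix a real function $F$ of $N$ with $|F|\le1$, and $\delta>0$. We claim that there is a constant $C$ with the following property. For every $n$, every discrete variable $Y$ defined on a common probability space with $N$, and all real functions $v_k$ bounded by $1$,
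$$
\frac1n\sum_{k=0}^{n-1}\bigl|\operatorname{Cov}(F\circ T_*^k,v_k(Y))\bigr|\le\delta+C\,\zeta^{1/3},\qquad \zeta=\frac{(1+H(Y))\,a_n}{n}. \tag{7.2}
$$

We may assume that $H(Y)<\infty$. Choose $m$, a finite vector $Z$ of counts of subsets of $E_m$, and a function $u$ with $|u|\le1$ and $\|F-u(Z)\|_2\le\delta$. Replacing $F$ by $u(Z)$ changes each covariance by at most $\delta$. Put $Z_k=Z\circ T_*^k$, and let $J$ be given by Lemma 4.1, with $s$ to be chosen below. Decomposing the covariance according to $Z_J$, we obtain
$$
\bigl|\operatorname{Cov}(u(Z_k),v_k(Y))\bigr|\le\sqrt{2H(Y)/s}+E\bigl|E[u(Z_k)\mid Z_J]-Eu(Z_k)\bigr|. \tag{7.3}
$$

Let $D=\bigcup_{j\in J}T^{-j}E_m$, and let $Z_k'$ be the vector $Z_k$ computed after deleting the points of $N$ in $D$. It is independent of $Z_J$, and
$$
P(Z_k'\ne Z_k)\le\mu(D\cap T^{-k}E_m).
$$
The last term in (7.3) is, therefore, at most $4\mu(D\cap T^{-k}E_m)$. By (5.2), its average over $k<n$ is at most $8C_m(s-1)a_n/n$. The choice
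$$
s=\bigl\lceil(1+H(Y))^{1/3}(n/a_n)^{2/3}\bigr\rceil
$$
gives (7.2), with $C=\sqrt2+8C_m$.

For (i), take $F=\mathbf 1_B$ and $\varepsilon=\delta=P(B)(1-P(B))/3$. Suppose that $B_k\in\sigma(Y)$ approximate the sets $T_*^{-k}B$ as in (3.1), and put $v_k(Y)=\mathbf 1_{B_k}$. Then the left-hand side of (7.2) is at least $3\delta-\varepsilon=2\delta$. Hence $\zeta\ge(\delta/C)^3$, and (i) follows from (3.2).

For (ii), consider any joining of $T_*$ and $S$, and an event $B$ of the second system. Choose $Y$ with $H(Y)\le1+R_n(B,\varepsilon)$ and $B_k\in\sigma(Y)$ approximating $S^{-k}B$. By the invariance of the joining and (7.2),
$$
|\operatorname{Cov}(F,\mathbf 1_B)|\le2\varepsilon+\delta+C\Bigl(\frac{(2+K_n(S,B,\varepsilon))\,a_n}{n}\Bigr)^{1/3}.
$$
The last term tends to $0$ along a subsequence. Letting $\varepsilon$ and $\delta$ tend to $0$, we conclude that $F$ and $\mathbf 1_B$ are uncorrelated. Thus the joining is the product measure. ∎

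## References

Aaronson, J. (1997). *An Introduction to Infinite Ergodic Theory*. Amer. Math. Soc., Providence, RI.

Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley, Hoboken, NJ.

Ferenczi, S. (1997). Measure-theoretic complexity of ergodic systems. *Israel J. Math.* **100** 189–207.

Ferenczi, S. and Park, K. K. (2007). Entropy dimensions and a class of constructive examples. *Discrete Contin. Dyn. Syst.* **17** 133–141.

Hochman, M. (2012). Slow entropy and differentiable models for infinite-measure preserving $\mathbb Z^k$ actions. *Ergodic Theory Dynam. Systems* **32** 653–674.

Janvresse, É. and de la Rue, T. (2012). Zero Krengel entropy does not kill Poisson entropy. *Ann. Inst. Henri Poincaré Probab. Stat.* **48** 368–376.

Janvresse, É., Meyerovitch, T., Roy, E. and de la Rue, T. (2010). Poisson suspensions and entropy for infinite transformations. *Trans. Amer. Math. Soc.* **362** 3069–3094.

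Kanigowski, A., Katok, A. and Wei, D. (2020). Survey on entropy-type invariants of sub-exponential growth in dynamical systems. arXiv:2004.04655.

Katok, A. and Thouvenot, J.-P. (1997). Slow entropy type invariants and smooth realization of commuting measure-preserving transformations. *Ann. Inst. Henri Poincaré Probab. Stat.* **33** 323–338.

Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press, Cambridge.

Maruyama, G. (1970). Infinitely divisible processes. *Theory Probab. Appl.* **15** 1–22.

Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* **19** 385–403.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. In *Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms* 373–387.

Roy, E. (2007). Ergodic properties of Poissonian ID processes. *Ann. Probab.* **35** 551–576.

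Roy, E. (2009). Poisson suspensions and infinite ergodic theory. *Ergodic Theory Dynam. Systems* **29** 667–683.

Roy, E. (2010). Poisson–Pinsker factor and infinite measure preserving group actions. *Proc. Amer. Math. Soc.* **138** 2087–2094.

Ryzhikov, V. V. and Thouvenot, J.-P. (2023). Quasi-similarity, entropy and disjointness of ergodic systems. arXiv:2303.09546.

Vershik, A. M. (2010). Dynamics of metrics in measure spaces and their asymptotic invariants. *Markov Process. Related Fields* **16** 169–184.

Vershik, A. M., Veprev, G. A. and Zatitskii, P. B. (2023). Dynamics of metrics in measure spaces and scaling entropy. arXiv:2311.14550.
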